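\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\qed}{\hfill$\Box$}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\T{{\mathbb T}}\def\P{{\mathbb P}}
\def\cV{{\mathcal V}}\def\cD{{\mathcal D}}\def\eps{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Linearization of seed mutations in acyclic cluster algebras of affine and indefinite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We linearize the Coxeter mutation of every connected acyclic cluster algebra of infinite type, in any rank and with coefficients.
On an open set that contains all positive initial values, this birational map is holomorphically conjugate to the monomial map given by the Coxeter transformation.
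The conjugacy is an explicit series with non-negative integer coefficients.
It converges on the whole domain of the monomial map and gives the general solution on this open set.
In every affine type the conjugacy is a rational map of degree two.
In every indefinite type it has a natural boundary.
Nobe's solutions of types $A^{(1)}_1$ and $A^{(2)}_2$ are the two simplest cases, and his commutativity of these two maps extends to an infinite family of hyperbolic types.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of seed mutations that restores the exchange matrix defines a birational map, and the cluster variables met along the way form an orbit of this map.
Solving the map is thus a way of writing down generators of a cluster algebra.
The basic example is the Coxeter mutation $\mu_n\circ\cdots\circ\mu_1$ of an acyclic exchange matrix, whose orbits are called friezes.
Its behaviour depends on whether the Cartan counterpart is of finite, affine or indefinite type.
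In finite type it is periodic \cite{FZ03}.
Nobe \cite{Nobe} treated the two affine types of rank 2.
He linearized both maps on a common invariant conic, showed that they commute there, and expressed all cluster variables by hyperbolic functions.
He left the hyperbolic types aside because their dynamics is chaotic.

In affine types of higher rank, friezes satisfy linear recurrences \cite{ARS,KS,FH,Pallister}, and the theta functions have been studied in detail \cite{RS}.
In indefinite type there are no such recurrences \cite{ARS}.
Already in rank 2 the map has positive entropy and no rational conserved quantity \cite{GKQR}.
Three lines of work on these types are close to ours.
Lee, Li, Mills, Schiffler and Seceleanu \cite{LLMSS} found the growth rate of the logarithm of the frieze of a wild quiver with all initial values $1$.
Following Eager and Franco \cite{EF} and Zhang \cite{Zhang}, Gupta \cite{Gupta} gave a formula for $F$-polynomials and proved that, after a change of exponents, they stabilize as formal series along green sequences.
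Finally, in dimension two, local monomial normal forms at infinity are known from the work of Favre \cite{Favre}, Cantat \cite{Cantat} and Abboud \cite{Abboud}.

In this paper we linearize the Coxeter mutation for all connected acyclic skew-symmetrizable matrices of infinite type.
We prove the following.
\begin{itemize}
\item On an open set $\Omega$, the map is holomorphically conjugate to a monomial map on a domain given by one inequality (theorem \ref{thm:lin}). The set $\Omega$ contains every positive point (theorem \ref{thm:pos}).
\item In the new coordinates every cluster variable is a series with non-negative integer coefficients, convergent on the whole domain. The coefficients of the general solution are explicit (theorem \ref{thm:gen}).
\item Two coefficient-free maps are conjugate on these sets exactly when their Coxeter transformations are conjugate over $\Z$. This extends the commutativity found in \cite{Nobe} (theorem \ref{thm:conj} and corollary \ref{cor:comm}).
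\item The linearizing map is rational of degree two in affine type (theorem \ref{thm:aff}), and has a natural boundary in indefinite type (theorem \ref{thm:ind}).
\end{itemize}
The construction follows the classical idea of B\"ottcher coordinates.
As formal objects, our series are the stable limits of \cite{EF,Zhang,Gupta}, and the coefficient formula is a limiting form of Gupta's.
We do not claim these, the local normal form in rank 2, or the existence of the affine recurrences as new.
What we add is the exact domain of convergence, the global conjugacy in any rank, its validity for all positive data, and the dichotomy between the two types.

In \S\ref{sec:maps} we derive the birational map and study the linear equation behind it.
In \S\ref{sec:lin} we prove the theorems.
\S\ref{sec:concl} contains concluding remarks, and Appendix \ref{sec:app} proves a lemma on the linear equation.

\section{Seed mutations of acyclic types and birational maps}
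\label{sec:maps}

\subsection{Cluster algebras}

We use the conventions of \cite{FZ07}.
Let $B=(b_{ij})$ be an $n\times n$ skew-symmetrizable integer matrix which is acyclic, indexed so that $b_{ij}\ge0$ for $i>j$.
Put $a_{ij}=|b_{ij}|$, and choose $d_i>0$ with $d_ia_{ij}=d_ja_{ji}$.
Throughout, the Cartan counterpart $2I-(a_{ij})$ is indecomposable and not of finite type.
It is then of affine or of indefinite type \cite{Kac}.
We extend $a_{ij}$ and $d_i$ to all integer indices with period $n$.
For sequences indexed by $\Z$ we write
\[
M_k(x)=\prod_{k<l<k+n}x_l^{a_{lk}},\qquad
(Lf)_k=f_k+f_{k+n}-\sum_{k<l<k+n}a_{lk}f_l .
\]

Take an initial seed with cluster $(X_1,\dots,X_n)$, coefficients $(y_1,\dots,y_n)$ in a semifield $(\P,\cdot,\oplus)$, and exchange matrix $B$.
Mutate in the directions $1,2,\dots,n,1,2,\dots$, and continue this pattern backwards.
Each of these mutations only changes the signs of one row and one column of the matrix.
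The $k$-th mutation ($k\in\Z$) replaces a cluster variable $X_k$ by $X_{k+n}$.
Let $Y_k$ be the coefficient attached to $X_k$ just before it.
The exchange relations become
\begin{align}
X_kX_{k+n}=\frac{Y_kM_k(X)+1}{Y_k\oplus1},\qquad Y_kY_{k+n}=M_k(Y\oplus1),
\label{eq:exch}
\end{align}
with $Y_k=y_k\prod_{1\le l<k}(Y_l\oplus1)^{a_{lk}}$ for $1\le k\le n$.
In rank 2 the $X_k$ are all the cluster variables.

We use the Laurent phenomenon \cite{FZ02} together with positivity \cite{GHKK}: with principal coefficients, every cluster variable is a Laurent polynomial with non-negative integer coefficients in any cluster and $y_1,\dots,y_n$.

\subsection{Roots and the linear equation}

Let $Q$ be the root lattice with simple roots $\alpha_1,\dots,\alpha_n$.
The simple reflections are $s_i\alpha_i=-\alpha_i$ and $s_i\alpha_j=\alpha_j+a_{ij}\alpha_i$ ($j\ne i$).
Extend $\alpha_k$ and $s_k$ periodically, and write $[\beta:\alpha_k]$ for the coefficient of $\alpha_k$ in $\beta$.
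Put
\[
c=s_1\cdots s_n,\qquad \beta_k=s_1\cdots s_{k-1}\alpha_k\quad(k\ge1).
\]
Then $\beta_{k+n}=c\beta_k$, and this defines $\beta_k$ for all $k\in\Z$.
Expanding the reflections one at a time gives
\begin{align}
\beta_k=\alpha_k+\sum_{1\le l<k}a_{lk}\beta_l\quad(1\le k\le n),\qquad (L\beta)_k=0\quad(k\in\Z).
\label{eq:beta}
\end{align}
In particular any $n$ consecutive $\beta_k$ form a basis of $Q$.

Speyer \cite{Speyer} proved that in an infinite irreducible Coxeter group every word $s_ks_{k+1}\cdots s_m$ is reduced.
Hence, for fixed $k$, the roots $s_k\cdots s_{m-1}\alpha_m$ ($m\ge k$) are positive and distinct.
Let $h_k$ be the height of $\beta_k$ for $k\ge1$.
Define
\[
G_{km}=\frac{d_k}{d_m}\,[s_k\cdots s_{m-1}\alpha_m:\alpha_k]\quad(m\ge k),\qquad G_{km}=0\quad(m<k).
\]
These are coordinates of positive coroots, so they are non-negative integers.
Clearly $G_{k+n,m+n}=G_{km}$.

\begin{lemma}\label{lem:green}
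For fixed $m$, the operator $L$ sends $(G_{km})_{k\in\Z}$ to the sequence equal to $1$ at $k=m$ and $0$ elsewhere.
Moreover $G_{km}=(d_k/d_m)[\beta_m:\alpha_k]$ for $1\le k\le n$ and $m\ge1$.
\end{lemma}

(Proof)\quad
The first claim is clear for $k\ge m$.
Let $k<m$ and $\gamma=s_{k+1}\cdots s_{m-1}\alpha_m$.
Since $s_j$ changes only the coefficient of $\alpha_j$, we have $[\gamma:\alpha_l]=(d_m/d_l)G_{lm}$ for $k<l\le k+n$.
The case $k=0$ is the second claim.
Next,
\[
[s_k\gamma:\alpha_k]=-[\gamma:\alpha_k]+\sum_{k<l<k+n}a_{kl}[\gamma:\alpha_l].
\]
Multiplying by $d_k/d_m$ gives $G_{km}=-G_{k+n,m}+\sum_{k<l<k+n} a_{lk}G_{lm}$.
\qed

\begin{lemma}\label{lem:asym}
There are a non-zero vector $\delta\in\sum_i\R_{\ge0}\alpha_i$, a number $\rho\ge1$ with $c\delta=\rho\delta$, and numbers $\nu_k>0$ with $\nu_{k+n}=\rho\nu_k$, such that the following hold.
\begin{enumerate}
\item In affine type, $\rho=1$ and $\delta$ is the primitive null root. There are an integer $N\ge1$ and a linear form $\nu:Q\to\Z$ with $c^N\beta=\beta+\nu(\beta)\delta$ and $\nu(\beta_k)=\nu_k$.
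\item In indefinite type, $\rho>1$ and $\beta_k/\nu_k\to\delta$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

(Proof)\quad
In affine type the Weyl group fixes $\delta$ and acts on $Q/\Z\delta$ through a finite group.
This gives $N$ and a $c$-invariant form $\nu$.
The roots $\beta_{k+nNt}=\beta_k+t\nu_k\delta$ are distinct, and positive for large $t$, so $\nu_k>0$.

In indefinite type we use Ringel's theorem \cite{Ringel}: the spectral radius $\rho$ of $c$ exceeds $1$, it is a simple eigenvalue, and all other eigenvalues have smaller modulus.
Hence $\rho^{-t}\beta_{k+nt}\to\nu_k\delta$ for an eigenvector $\delta$, and the $\nu_k$ are not all zero.
Since these roots are eventually positive, we may take $\delta\ge0$ and $\nu_k\ge0$.
By \eqref{eq:beta} we have $(1+\rho)\nu_k=\sum_{k<l<k+n} a_{lk}\nu_l$.
If one $\nu_k$ vanished, then all would vanish by indecomposability.
\qed

Thus $\beta_k/h_k$ tends to a positive multiple of $\delta$.
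Up to bounded factors, $h_k$ equals $k$ in affine type and $\rho^{k/n}$ in indefinite type.
By lemma \ref{lem:green} and periodicity, there is $K\ge1$ with
\begin{align}
G_{km}\le Kh_m\quad(1\le k\le m),\qquad
h_m\le K\sum_{k=n+1}^{2n}G_{km}\quad(m>n).
\label{eq:est}
\end{align}
We say that a sequence $(u_k)$ \emph{decays} if $|u_k|\le e^{-\kappa h_k}$ for some $\kappa>0$ and all large $k$.
In that case $\sum h_k|u_k|$ converges.
The next lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:posl}
If a real linear form $f$ on $Q\otimes\R$ satisfies $f(\beta_k)\to+\infty$, then $f(\delta)>0$.
\end{lemma}

\subsection{Birational maps}

We first normalize the coefficients.

\begin{proposition}
Define $g_k\in\P$ by $g_1=\dots=g_n=1$ and $g_kg_{k+n}=Y_kM_k(g)/(Y_k\oplus1)$.
Put $x_k=X_k/g_k$ and $p_k=y^{-\beta_k}$, where $y^\beta=\prod_iy_i^{[\beta:\alpha_i]}$.
Then
\begin{align}
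x_kx_{k+n}=p_k+M_k(x),\qquad p_kp_{k+n}=M_k(p)\qquad(k\in\Z).
\label{eq:main}
\end{align}
\end{proposition}

(Proof)\quad
Dividing \eqref{eq:exch} by $g_kg_{k+n}$ gives the first equation with
\[
p_k^{-1}=(Y_k\oplus1)g_kg_{k+n}=Y_kM_k(g).
\]
Therefore $(p_kp_{k+n})^{-1}=M_k(Y\oplus1)M_k(g)M_{k+n}(g)=M_k(p)^{-1}$.
For $1\le k\le n$ the same display gives $p_k=y_k^{-1}\prod_{1\le l<k}p_l^{a_{lk}}$.
Comparison with \eqref{eq:beta} shows that $p_k=y^{-\beta_k}$.
\qed

Since \eqref{eq:main} has the same form for every $\P$, we take principal coefficients from now on and give $p$ complex values.
The coefficient-free case is $p=1$.
The two maps of \cite{Nobe} are the cases $n=2$, $p=1$ and $(a_{21},a_{12})=(2,2)$ or $(1,4)$.

The monomial model of \eqref{eq:main} lives on the torus
\[
\T=\{z\in(\C^*)^{\Z}\mid z_kz_{k+n}=M_k(z)\}={\rm Hom}(Q,\C^*),\qquad z_k=z^{\beta_k}.
\]
The shift $(\sigma z)_k=z_{k+n}$ satisfies $(\sigma z)^\beta=z^{c\beta}$.
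So it is linear in logarithmic coordinates.
We put $|z|^\delta=\prod_i|z^{\alpha_i}|^{[\delta:\alpha_i]}$.

For $r\in\Z$, every $x_k$ is a Laurent polynomial in $x_r,\dots,x_{r+n-1}$ and $p\in\T$.
Evaluating these polynomials on $(\C^*)^n\times\T$ gives a set $T_r$ of complex solutions $(x,p)$ of \eqref{eq:main}.
Our phase space is $\cV=\bigcup_rT_r$.
It is a complex manifold of dimension $2n$ with charts
\[
T_r=\{(x,p)\in\cV\mid x_r\cdots x_{r+n-1}\neq0\},
\]
and every cluster variable is a holomorphic function on it.
The Coxeter mutation is the automorphism
\[
\varphi:\cV\to\cV,\qquad (x_k,p_k)_k\mapsto(x_{k+n},p_{k+n})_k .
\]
A point is \emph{positive} if all $x_k$ and $p_k$ are positive.
It suffices that the initial values are positive.

\section{Linearization of seed mutations and generators of cluster algebras}
\label{sec:lin}

\subsection{Linearization}

For $(x,p)\in\cV$ put $u_k=p_k/M_k(x)$, so that $x_kx_{k+n}=(1+u_k)M_k(x)$.
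For $(z,p)\in\T^2$ put
\[
\eps=\frac{p}{z\cdot\sigma z}\in\T,\qquad\text{that is,}\qquad \eps_k=\frac{p_k}{z_kz_{k+n}}=\frac{p_k}{M_k(z)} .
\]
We define
\begin{align*}
\Omega&=\{(x,p)\in\cV\mid x_k\ne0\text{ for large }k,\text{ and }(u_k)\text{ decays}\},\\
D&=\{\eps\in\T\mid |\eps|^\delta<1\},\qquad \cD=\{(z,p)\in\T^2\mid \eps\in D\}.
\end{align*}
By lemma \ref{lem:asym}, an element $\eps\in\T$ decays if and only if $\eps\in D$, and the decay is locally uniform on $D$.
Also $\sigma D=D$.

\begin{thm}\label{thm:lin}
There are holomorphic functions $F_k$ $(k\in\Z)$ on $D$, with $F_{k+n}=F_k\circ\sigma$ and $F_k\to1$ as $k\to\infty$, such that
\[
\Theta:(z,p)\mapsto(x,p),\qquad x_k=z_kF_k(\eps),
\]
is a biholomorphism from $\cD$ onto the open set $\Omega$.
It satisfies $\varphi\circ\Theta=\Theta\circ(\sigma\times\sigma)$.
Its inverse is determined by
\begin{align}
z_k=x_k\prod_{m\ge k}(1+u_m)^{-G_{km}}\qquad(k\text{ large}).
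\label{eq:inv}
\end{align}
\end{thm}

(Proof)\quad
\emph{Step 1: a fixed point.}
Let $a=\max_k\sum_{l=1}^na_{lk}\ge1$.
Given a relatively compact open subset of $D$, choose $k_0\ge1$ such that on this set
\[
8aK\sum_{m\ge k_0}h_m|\eps_m|\le1 .
\]
For sequences $f=(f_k)_{k\ge k_0}$ with $\sup_k|f_k|\le1/a$ define
\[
\Phi(f)_k=\sum_{m\ge k}G_{km}\log(1+v_m),\qquad
v_m=\eps_m\exp\Bigl(-\sum_{m<l<m+n}a_{lm}f_l\Bigr).
\]
We have $|v_m|\le3|\eps_m|<1/2$.
So both $|\log(1+v_m)|$ and $|v_m/(1+v_m)|$ are at most $6|\eps_m|$.
By \eqref{eq:est}, $\Phi$ maps this ball into itself and has Lipschitz constant at most $3/4$.
Its unique fixed point $f$ is a uniform limit of iterates, hence holomorphic in $\eps$, and $f_k\to0$.
Increasing $k_0$ only truncates $f$, because $\Phi(f)_k$ involves only $f_l$ with $l>k$.

\emph{Step 2: the map $\Theta$.}
Lemma \ref{lem:green} gives $(Lf)_k=\log(1+v_k)$.
Hence $x_k=z_ke^{f_k}$ solves \eqref{eq:main} for $k\ge k_0$, with $u_k=v_k$.
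This sequence is the tail of a unique point of $T_{k_0}$, which we call $\Theta(z,p)$.
It lies in $\Omega$ and satisfies \eqref{eq:inv}.
By Step 1 it is independent of the choices, and $\Theta$ is holomorphic on $\cD$.

Let $F_k(\eps)$ be the coordinate $x_k$ of $\Theta(1,\eps)$.
For $z\in\T$, the substitution
\begin{align}
(x_k,p_k)\mapsto(z_kx_k,\ z_kz_{k+n}p_k)
\label{eq:sym}
\end{align}
preserves \eqref{eq:main} and each $T_r$.
Therefore $x_k=z_kF_k(\eps)$ for all $k\in\Z$.
Uniqueness of the fixed point and $G_{k+n,m+n}=G_{km}$ give $F_{k+n}=F_k\circ\sigma$.
This is the conjugacy relation.

\emph{Step 3: bijectivity.}
By \eqref{eq:inv}, $\Theta$ is injective.
Conversely, let $(x,p)\in\cV$ have $x_k\neq0$ for large $k$ and $\sum h_m|u_m|<\infty$.
For large $k$ put
\[
f_k=\sum_{m\ge k}G_{km}\log(1+u_m),\qquad z_k=x_ke^{-f_k}.
\]
Then $f_k\to0$, and lemma \ref{lem:green} gives $z_kz_{k+n}=M_k(z)$.
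So $z$ extends to an element of $\T$, and the corresponding $\eps$ satisfies
\begin{align}
\eps_k/u_k\to1 .
\label{eq:ratio}
\end{align}
If $(x,p)\in\Omega$, then $\eps$ decays, so $\eps\in D$.
For large $k_0$ the sequence $f$ is then the fixed point of $\Phi$, and $(x,p)=\Theta(z,p)$.
Finally, an injective holomorphic map between manifolds of equal dimension is a biholomorphism onto an open set.
\qed

\subsection{General solutions and generators}

For $l<m$ put $H_{lm}=G_{lm}+G_{l+n,m}$.
Binomial coefficients below may have negative upper entries.

\begin{thm}\label{thm:gen}
For every cluster variable $X$, the function $X\circ\Theta$ is a Laurent series in $(z,p)$ with non-negative integer coefficients, absolutely convergent on all of $\cD$.
The general solution of \eqref{eq:main} in $\Omega$ is $x_k=z_kF_k(\eps)$, where
\begin{align}
F_k(\eps)=\sum_{\beta\in Q}\Biggl(\ \sum_{\sum j_m\beta_m=\beta}\ \prod_{m\ge k}
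\binom{G_{km}-\sum_{k\le l<m}j_lH_{lm}}{j_m}\Biggr)\eps^\beta .
\label{eq:series}
\end{align}
The inner sum is finite and runs over finitely supported sequences $(j_m)_{m\ge k}$ of non-negative integers.
In rank $2$, the set of all cluster variables is $\{g_kz_kF_k(\eps)\mid k\in\Z\}$.
\end{thm}

(Proof)\quad
Let $\Theta_r(z,p)$ be the point of $T_r$ with $x_k=z_k$ for $r\le k<r+n$.
By \eqref{eq:sym} its coordinates have the form $x_k=z_kF^{(r)}_k(\eps)$.
If $k<r$ and $x_k,\dots,x_{r-1}\ne0$, then
\begin{align}
x_k=z_k\prod_{k\le m<r}(1+u_m)^{G_{km}} .
\label{eq:fin}
\end{align}
Indeed, by lemma \ref{lem:green} both sides obey the same downward recursion.

In Step 1 above, replace $\eps_m$ by $0$ for $m\ge r$.
The new fixed point vanishes for $k\ge r$, so it describes $\Theta_r$.
It differs from $f$ by at most $24K\sum_{m\ge r}h_m|\eps_m|$.
Hence $\Theta_r\to\Theta$ locally uniformly on $\cD$.

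By positivity, $X\circ\Theta_r$ is a Laurent polynomial with non-negative integer coefficients.
The function $X\circ\Theta$ is holomorphic on the Reinhardt domain $\cD$, so its Laurent series converges absolutely there.
By Cauchy's formula its coefficients are the limits of those of $X\circ\Theta_r$.
This proves the first claim.

For \eqref{eq:series} we may assume $k\ge1$, since $F_{k+n}=F_k\circ\sigma$.
By \eqref{eq:fin} and lemma \ref{lem:green},
\[
F_k^{(r)}=\prod_{k\le m<r}(1+u_m)^{G_{km}},\qquad
u_l=\eps_l\prod_{l<m<r}(1+u_m)^{-H_{lm}} .
\]
These are identities of power series in the variables $\eta_i=\eps^{\alpha_i}$, and each $u_l$ has zero constant term.
Expand the power of $1+u_k$ and substitute for $u_k$.
The term $u_k^{j_k}$ contributes $\eps_k^{j_k}$ and lowers the exponent of each later factor $1+u_m$ by $j_kH_{km}$.
Repeat with $u_{k+1},\dots,u_{r-1}$.
The result is \eqref{eq:series} restricted to sequences with $j_m=0$ for $m\ge r$.
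Since $h_m\to\infty$, each coefficient is a finite sum and is independent of $r$ for large $r$.
\qed

Next we show that this solution covers all positive initial values, with no smallness assumption.

\begin{thm}\label{thm:pos}
Every positive point of $\cV$ lies in $\Omega$.
The map $\Theta$ restricts to a real-analytic diffeomorphism from the positive points of $\cD$ onto the positive points of $\cV$.
\end{thm}

(Proof)\quad
Let $1\le k<r$.
The only way to write $\beta_k=\sum_{m\ge k}j_m\beta_m$ with $j_m\in\Z_{\ge0}$ is the trivial one.
To see this, apply $(s_1\cdots s_{k-1})^{-1}$, which sends $\beta_k$ to $\alpha_k$ and the later $\beta_m$ to other positive roots.
So the coefficient of $\eps_k$ in $F^{(r)}_k$ is $1$.
All coefficients are non-negative, hence $F_k^{(r)}(\eps)\ge\eps_k$ for positive $\eps$.

Let $(x,p)$ be positive and $r>2n$.
Write $(x,p)=\Theta_r(w,p)$, where $w\in\T$ is positive and depends on $r$.
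For $1\le k\le n$ the inequality just proved gives $x_k\ge p_k/w_{k+n}$.
With \eqref{eq:fin} we obtain
\[
\prod_{k+n\le m<r}(1+u_m)^{G_{k+n,m}}=\frac{x_{k+n}}{w_{k+n}}\le\frac{x_kx_{k+n}}{p_k}.
\]
The right side does not depend on $r$.
Take logarithms, sum over $k$, and use \eqref{eq:est}.
This gives $\sum h_m\log(1+u_m)<\infty$, hence $\sum h_mu_m<\infty$.

Step 3 of the proof of theorem \ref{thm:lin} now produces positive $z,\eps\in\T$ satisfying \eqref{eq:ratio}.
In particular $\eps_k\to0$.
Lemma \ref{lem:posl}, applied to $f(\beta)=-\log\eps^\beta$, gives $\eps\in D$.
By \eqref{eq:ratio} again, $(u_k)$ decays, so $(x,p)\in\Omega$.
Finally, $\Theta$ preserves positivity by theorem \ref{thm:gen}, and its inverse does so by \eqref{eq:inv}.
\qed

In particular, for every positive solution, $\log x_k$ differs by $o(1)$ from a solution of $Lf=0$.
This sharpens the growth estimate of \cite{LLMSS} and extends it to all positive initial values.

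\begin{remark}
Let $n=2$ and $p=1$, and put $\xi_k=\log z_k$.
The form $a_{12}\xi_1^2-a_{12}a_{21}\xi_1\xi_2+a_{21}\xi_2^2$ is $\sigma$-invariant.
It is therefore a real-analytic conserved quantity of $\varphi$ on the whole positive quadrant, also when $a_{12}a_{21}>4$.
Its level curves replace the invariant conics of \cite{Nobe}, although no rational conserved quantity exists in that case \cite{GKQR}.
\end{remark}

\subsection{Commutativity}

Here we take $p=1$.
The map $\Theta$ then identifies $\Omega_1=\Omega\cap\{p=1\}$ with $D_1=\{z\in\T\mid|z|^\delta>1\}$.
Primes refer to a second exchange matrix $B'$.

\begin{thm}\label{thm:conj}
Let $t,t'\ge1$ be integers.
The maps $\varphi^t$ on $\Omega_1$ and $\varphi'^{\,t'}$ on $\Omega_1'$ are holomorphically conjugate if and only if $c^t$ and $c'^{\,t'}$ are conjugate over $\Z$.
The conjugacy can then be chosen to match the positive points.
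\end{thm}

(Proof)\quad
The domain $D_1$ is a real torus times a half-space.
So $H^1(D_1,\Z)=Q$, and $\sigma$ acts on it by $c$.
This proves necessity.

Conversely, let $\iota:Q'\to Q$ be an isomorphism with $\iota c'^{\,t'}=c^t\iota$.
The line $\R\delta$ is determined by $c^t$.
In indefinite type it is the dominant eigenline.
In affine type it is the image of $c^{tN}-1$ for every sufficiently divisible $N$.
Hence, after replacing $\iota$ by $-\iota$ if necessary, $\iota\delta'$ is a positive multiple of $\delta$.
The monomial map $z\mapsto z\circ\iota$ then sends $D_1$ onto $D_1'$ and conjugates $\sigma^t$ to $\sigma'^{\,t'}$.
Now apply theorems \ref{thm:lin} and \ref{thm:pos}.
\qed

\begin{corollary}\label{cor:comm}
Let $b\ge4$.
Let $\varphi$ and $\varphi'$ be the rank $2$ maps with $(a_{21},a_{12})=(1,b)$ and $(b-2,b-2)$.
There is a biholomorphism $\Psi:\Omega_1\to\Omega_1'$, preserving the positive quadrant, such that $(\Psi\varphi\Psi^{-1})^2=\varphi'$.
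In particular $\Psi\varphi\Psi^{-1}$ commutes with $\varphi'$.
\end{corollary}

(Proof)\quad
For $(1,b)$ put $\zeta_t=z_{2t-1}$.
The equations of $\T$ become $z_{2t}=\zeta_t\zeta_{t+1}$ and $\zeta_t\zeta_{t+2}=\zeta_{t+1}^{b-2}$.
Thus $z\mapsto\zeta$ is an isomorphism $\T\to\T'$ that carries $\sigma^2$ to $\sigma'$.
\qed

The case $b=4$ is the pair $A^{(2)}_2$, $A^{(1)}_1$.
For this pair, \cite{Nobe} obtains commutativity by a change of variables built from the conserved quantity.

\subsection{Affine types}

Let $B$ be of affine type, with $N$ and $\nu$ as in lemma \ref{lem:asym}.
Put
\[
q=\eps^\delta,\qquad \Lambda=z^\delta,\qquad \bar\Lambda=p^\delta/\Lambda=q\Lambda .
\]
These three functions are invariant under $\sigma\times\sigma$.
Let $F_{k,j}$ be the sum of the terms of \eqref{eq:series} with $\nu(\beta)=j$.
Since every $\nu_m$ is positive, only $j\ge0$ occurs and $F_{k,0}=1$.
Moreover
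\begin{align}
F_{k+nN,j}=q^jF_{k,j}.
\label{eq:quasi}
\end{align}

\begin{thm}\label{thm:aff}
Each $F_{k,j}$ is a rational function on $\T$ whose denominator divides a product of factors $1-q^i$.
It vanishes for $j>\nu_k$, and so
\begin{align}
x_{k+nNt}=\sum_{j=0}^{\nu_k}z_kF_{k,j}(\eps)\bigl(\Lambda^{\nu_k-j}\bar\Lambda^{\,j}\bigr)^t\qquad(t\in\Z).
\label{eq:affsol}
\end{align}
The map $\Theta$ extends to a rational map $\T^2\dashrightarrow\cV$ of degree two.
Its covering involution $S$ fixes $p$, sends $z_k$ to $z_kF_{k,\nu_k}(\eps)$, and exchanges $\Lambda$ and $\bar\Lambda$.
The complement of $\Omega$ has measure zero.
\end{thm}

(Proof)\quad
\emph{Step 1: rationality of $F_{k,j}$.}
In $F_kF_{k+n}=\eps_k+M_k(F)$, take the terms with $\nu(\beta)=j\ge1$.
This expresses $(LF_{\bullet,j})_k$ as a polynomial in $\eps_k$ and the $F_{l,i}$ with $0<i<j$.
With \eqref{eq:quasi} we get $nN$ linear equations for $F_{1,j},\dots,F_{nN,j}$.
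Their determinant is a polynomial in $\mu=q^j$.
It vanishes only if $Lf=0$ has a non-zero solution with $f_{k+nN}=\mu f_k$.
Since $c^N$ is unipotent, this forces $\mu=1$.
By induction on $j$, these equations determine the $F_{k,j}$ as rational functions of the stated form.

\emph{Step 2: time reversal.}
The sequence $(x_{-k},p_{-k-n})$ solves a system of the form \eqref{eq:main} with the indices in reverse order.
Apply theorems \ref{thm:lin}--\ref{thm:pos} to that system.
We obtain series $F_k^-$ with non-negative coefficients, convergent on $\{|q|>1\}$, with $F_k^-\to1$ as $k\to-\infty$.
They define an injective map $\Theta^-$ whose image contains all positive points.
The series $F_k^-$ has constant term $1$, and its other exponents are again sums of roots $\beta_m$.
So the parts $F^-_{k,j}$ satisfy the equations of Step 1, and $F^-_{k,j}=F_{k,j}$ as rational functions.

\emph{Step 3: finiteness.}
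Take a positive $(z,p)\in\cD$, so that $0<q<1$.
By Step 2, $\Theta(z,p)=\Theta^-(z',p)$ for a positive $z'$.
Write $\eps',q',\Lambda'$ for the quantities attached to $(z',p)$; then $q'>1$.
As $t\to+\infty$,
\[
x_{k-nNt}=z_k\Lambda^{-\nu_kt}\sum_jF_{k,j}(\eps)\,q^{-jt}\ \sim\ z_k'\Lambda'^{\,-\nu_kt}.
\]
Every non-zero $F_{k,j}$ is positive at $\eps$.
So there is a largest $j=J_k$ with $F_{k,j}\ne0$, and
\begin{align}
z_k'=z_kF_{k,J_k}(\eps),\qquad \Lambda'=\Lambda q^{J},
\label{eq:top}
\end{align}
where $J=J_k/\nu_k$ is independent of $k$.
Hence $F_k$ is rational and $\Theta^-=\Theta$.
Also $q'=p^\delta/\Lambda'^{\,2}=q^{1-2J}$, so $J>0$.

Now expand $x_{k+nNt}$ in terms of $z'$ and let $t\to+\infty$.
The same comparison gives $z_k=z_k'F_{k,J_k}(\eps')$ and $\Lambda=\Lambda'q'^{\,J}$.
Therefore $qq'=1$ and $J=1$.
This proves \eqref{eq:affsol}.
Positive points of $\cD$ are Zariski dense in $\T^2$.
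So \eqref{eq:top} defines a birational involution $S$ with $\Theta\circ S=\Theta$, and $S$ inverts $q$.

\emph{Step 4: the degree.}
The map $\Theta$ is injective on $\{|q|<1\}$ and on $\{|q|>1\}$.
The image of the real hypersurface $\{|q|=1\}$ has measure zero.
Hence almost every point of $\cV$ has at most two preimages.
Because of $S$ it has exactly two, one in each region.
\qed

It follows that $\Lambda+\bar\Lambda$ is a rational conserved quantity of $\varphi$.
Formula \eqref{eq:affsol} also gives the linear recurrences of \cite{ARS,KS}, with explicit characteristic roots and without a case analysis.

\begin{example}
In type $A^{(1)}_1$ we have $N=1$, $\nu_k=2$ and $q=\eps_{k+1}/\eps_k$.
In type $A^{(2)}_2$ we have $N=1$, $\nu_1=1$, $\nu_2=2$ and $q=\eps_3/\eps_1$.
The equations of Step 1 give
\begin{align*}
A^{(1)}_1:&\quad F_k=1+\frac{\eps_k}{(1-q)^2},\\
A^{(2)}_2:&\quad F_k=1+\frac{(1+q)\eps_k}{(1-q)^2},\qquad F_{k+1}=F_kF_{k+2}-\eps_k\qquad(k\text{ odd}).
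\end{align*}
For $p=1$ we have $\bar\Lambda=\Lambda^{-1}$, and \eqref{eq:affsol} becomes the solution by hyperbolic functions in \cite{Nobe}.
\end{example}

\subsection{Indefinite types}

\begin{thm}\label{thm:ind}
Let $B$ be of indefinite type.
No $F_k$ can be continued holomorphically across any point of the boundary of $D$ in $\T$.
In particular, $D$ is the exact domain of convergence of \eqref{eq:series}, and $F_k$ is not algebraic.
\end{thm}

(Proof)\quad
We may assume $k\ge1$, so that $F_k$ is a power series in $\eta_i=\eps^{\alpha_i}$.
Let $\omega_k\in[1,\infty]$ be the sum of its coefficients.
By monotone convergence, $F_k\to\omega_k$ as $\eta_1=\dots=\eta_n$ increases to $1$.
Since $F_{k+n}=F_k\circ\sigma$ has the same coefficients, $\omega_{k+n}=\omega_k$.
Passing to the limit in $F_kF_{k+n}=\eps_k+M_k(F)$ gives
\[
\omega_k^2=1+\prod_{l=1}^n\omega_l^{a_{lk}} .
\]
If one $\omega_k$ is finite, then all are, by indecomposability.
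In that case the positive numbers $\log\omega_k$ satisfy $2\log\omega_k>\sum_la_{lk}\log\omega_l$.
Such a positive vector exists only in finite type \cite[Corollary 4.3]{Kac}.
Hence $F_k$ is unbounded near the boundary point $\eps=1$.

Write $\eta_i=e^{\zeta_i}$ and $w=\sum_i[\delta:\alpha_i]\zeta_i$, and complete $w$ to linear coordinates $(w,\zeta')$ on $\C^n$.
Then $F_k$ becomes a holomorphic function on $\{{\rm Re}\,w<0\}\times\C^{n-1}$.
The eigenvalue $\rho>1$ of $c\in GL_n(\Z)$ is irrational, so $\delta$ is not proportional to a rational vector.
Therefore the hyperplane $\{w=0\}$ has dense image in the boundary of $D$.

Suppose that $F_k$ continues across some boundary point.
By density it continues to $\{|w|<4R\}\times U$ for some $R>0$ and some non-empty open $U\subset\C^{n-1}$.
Expand
\[
F_k=\sum_{j\ge0}f_j(\zeta')(w+R)^j
\]
with entire functions $f_j$.
The plurisubharmonic functions $j^{-1}\log|f_j|$ are locally uniformly bounded above.
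Their upper limit is at most $-\log R$ everywhere and at most $-\log3R$ on $U$.
Its upper regularization is plurisubharmonic and bounded above on $\C^{n-1}$, hence constant \cite{Klimek}.
So the upper limit is at most $-\log 3R$ everywhere.
By Hartogs' lemma the series converges locally uniformly on $\{|w+R|<3R\}\times\C^{n-1}$.
Then $F_k$ is bounded near $\eps=1$, a contradiction.
\qed

\begin{example}
Let $a_{12}=a_{21}=3$.
Then $G_{1m}=1,3,8,21,\dots$, and $\eps_1=\eta_1$, $\eps_2=\eta_1^3\eta_2$, $\eps_3=\eta_1^8\eta_2^3$.
Formula \eqref{eq:series} gives
\[
F_1=1+\eta_1+3\eta_1^3\eta_2+3\eta_1^6\eta_2^2+8\eta_1^8\eta_2^3+15\eta_1^{11}\eta_2^4+O(\eta_2^5),
\]
with domain of convergence $|\eta_1|^{(3+\sqrt5)/2}|\eta_2|<1$.
Every positive solution of $x_kx_{k+2}=1+x_{k+1}^3$ is
\[
x_k=z_k\,F_1\bigl(z_{k+1}^{-3},\,z_k^3\bigr),\qquad
\log z_k=C_+\Bigl(\frac{3+\sqrt5}{2}\Bigr)^k+C_-\Bigl(\frac{3-\sqrt5}{2}\Bigr)^k,
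\]
for unique constants $C_+>0$ and $C_-\in\R$.
Here the arguments of $F_1$ are $(\eta_1,\eta_2)$.
\end{example}

\section{Concluding remarks}
\label{sec:concl}

We have linearized the Coxeter mutation of every connected acyclic matrix of infinite type by one construction, which does not start from a conserved quantity.
The general solution has the form $x_k=z_kF_k(\eps)$ in all types.
The type decides the nature of $F_k$: it is rational in affine type and has a natural boundary in indefinite type.
In affine type the conserved quantity comes out at the end, as an invariant of the involution $S$.

There is no conflict with the positive entropy found in \cite{GKQR}.
Every orbit in $\Omega$ escapes to infinity, so the chaotic orbits lie outside $\Omega$, and in particular outside the positive quadrant.
Our method says nothing about them.
In indefinite type the constants $z$ are obtained from the initial values through the convergent product \eqref{eq:inv}, and not by a finite formula.
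It would be interesting to know which mutation loops of non-acyclic matrices admit a similar linearization.

\appendix

\section{Proof of lemma \ref{lem:posl}}
\label{sec:app}

In affine type the claim follows from $f(\beta_{k+nN})=f(\beta_k)+\nu_kf(\delta)$.
Assume that $B$ is of indefinite type.
Lemma \ref{lem:asym} gives $f(\delta)\ge0$.

The series $\Gamma_i(\xi)=\sum_{t\ge0}f(\beta_{i+nt})\xi^t$ $(1\le i\le n)$ are rational, and their coefficients tend to $+\infty$.
Let $1/\mu$ be the smallest of their radii of convergence, so that $\mu\ge1$.
By Pringsheim's theorem, $1/\mu$ is a pole of some $\Gamma_i$.
Let $e$ be the highest order of these poles and put $\gamma_i=\lim_{\xi\uparrow1/\mu}(1-\mu\xi)^e\Gamma_i(\xi)$.
The vector $\gamma$ is non-negative and non-zero, and \eqref{eq:beta} gives
\[
(1+\mu)\gamma_i=\sum_{i<l\le n}a_{li}\gamma_l+\mu\sum_{1\le l<i}a_{li}\gamma_l .
\]
The positive vector $(\nu_1,\dots,\nu_n)$ satisfies the same equation with $\rho$ in place of $\mu$.

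Let $U$ be the strictly upper triangular matrix with $U_{il}=\sqrt{a_{il}a_{li}}$ for $i<l$.
Let $\lambda(\tau)$ be the spectral radius of $P=\tau U+(1-\tau)U^{\mathsf T}$, which is irreducible for $0<\tau<1$.
The vector $(\gamma_i/\sqrt{d_i})$ is fixed by $P$ for $\tau=1/(1+\mu)$.
By the Perron--Frobenius theorem, applied to both vectors,
\begin{align}
\lambda\Bigl(\frac1{1+\mu}\Bigr)=\lambda\Bigl(\frac1{1+\rho}\Bigr)=1 .
\label{eq:two}
\end{align}

The function $\lambda$ is non-decreasing on $(0,1/2]$.
This is Levinger's theorem \cite{Levinger,Bapat}, and we recall a short proof.
Let $v,w$ be positive right and left eigenvectors of $P$ with $w^{\mathsf T}v=1$.
The array $\pi_{il}=w_iP_{il}v_l$ has equal $i$-th row and column sums for each $i$.
Hence $\sum\pi_{il}\log\frac{v_iw_l}{w_iv_l}=0$, and Jensen's inequality gives
\[
w^{\mathsf T}P^{\mathsf T}v=\sum\pi_{il}\frac{v_iw_l}{w_iv_l}\ \ge\ \sum\pi_{il}=w^{\mathsf T}Pv .
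\]
Therefore $(1-2\tau)\lambda'(\tau)=w^{\mathsf T}(P^{\mathsf T}-P)v\ge0$.

The function $\lambda$ is also real-analytic, and it tends to $0$ as $\tau\to0$ because $U$ is nilpotent.
So it takes the value $1$ at most once on $(0,1/2]$, and \eqref{eq:two} gives $\mu=\rho$.
If $f(\delta)$ were $0$, only the eigenvalues of $c$ other than $\rho$ would contribute to $f(c^t\beta_i)$.
We would then have $\mu<\rho$.
Hence $f(\delta)>0$.
\qed

\end{document}
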